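# A short proof of the Fuhrmann–Garcia–Torres characterization of the curves $y^q+y=x^m$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fuhrmann, Garcia and Torres characterized the curves $y^q+y=x^m$, with $m\mid q+1$, among maximal curves over $\mathbb F_{q^2}$ by a condition on non-gaps. They deduced that there is only one maximal curve of genus $(q-1)^2/4$. We give short proofs of both theorems for every $q$. The first is read off from a polynomial identity in two variables. The second follows from a count of non-gaps and a single tangent line. We use neither Stöhr–Voloch theory nor the genus bounds of Castelnuovo and Halphen.

## 1. Introduction

Let $k=\mathbb F_{q^2}$, and let $X$ be a smooth, projective, geometrically irreducible curve of genus $g$ over $k$. Throughout, $X$ is *maximal*:
$$\#X(k)=q^2+1+2gq .$$
For $P_0\in X(k)$, define $n$ by $\ell((q+1)P_0)=n+2$. By (1) below, $n$ does not depend on $P_0$. Write $C_m$ for the smooth projective model of $y^q+y=x^m$.

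**Theorem A** ([FGT, Theorem 2.3]). *If some $P_0\in X(k)$ has a non-gap $m$ with $mn=q+1$, then $X$ is $k$-isomorphic to $C_m$.*

**Theorem B.** *If $g\ge (q-1)^2/4$, then either $X$ is $k$-isomorphic to the Hermitian curve $C_{q+1}$, or $q$ is odd and $X$ is $k$-isomorphic to $C_{(q+1)/2}$.*

The Hermitian curve has genus $q(q-1)/2$. So Theorem B contains [FGT, Theorem 3.1]: *a maximal curve of genus $(q-1)^2/4$ is $k$-isomorphic to $C_{(q+1)/2}$.* It also contains Ihara's bound $g\le q(q-1)/2$ [Ih], the Rück–Stichtenoth characterization of the Hermitian curve [RS], and the Fuhrmann–Torres genus gap [FT1]. None of these results is assumed here.

### Previous proofs

The proof of Theorem A in [FGT] has three stages:

1. The genus is computed from the Stöhr–Voloch ramification divisor.
2. Following [RS], a degree $m$ cover is shown to be cyclic, by applying Abhyankar's lemma and the Hasse–Weil bound to its Galois closure.
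3. The equation is found from a congruence modulo $y^{q^2}-y$.

The proof for genus $(q-1)^2/4$ applies Castelnuovo's bound in positive characteristic to two linear series. It then determines the order sequences at rational and non-rational points, and counts Weierstrass points.

Later work widened the range of genera, while relying on Theorem A for the final identification of the curve. Fuhrmann and Torres [FT2] used a second ramification divisor. Korchmáros and Torres proved that $|(q+1)P_0|$ embeds $X$ in a Hermitian variety [KT1]. They combined this with Halphen's theorem, quadric surfaces and Stöhr–Voloch theory [KT2]. See [HKT, Chapter 10] for a textbook account. Recently Tafazolian [Taf] derived the hypothesis of Theorem A for a class of curves on scrolls, crediting the resulting classification to [FGT]. I know of no earlier proof of Theorem A essentially simpler than the original.

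### What is new

The theorems are known; the contribution is the proof.

* **Theorem A.** The three stages above are replaced by completing a square and taking a norm. This gives the identity
$$H(Y,Z)^m=f(Y)\bar f(Z)+\gamma^m(Y^q-Z)(Y-Z^q),$$
where $x^m=f(y)$ is an equation of $X$. The leading monomial of this identity forces the shape of $f$. The genus is never computed.
* **Theorem B.** An elementary count of residues puts $X$ on a quadric. One line of the quadric tangent to $X$ then supplies the point required by Theorem A. No order sequences or ramification divisors are computed.

Several ideas come from earlier work. Lemmas 1 and 2 are a form of the natural embedding theorem of [KT1]. We prove them from scratch on $X\times X$, so no difficulty is left in a citation. That theorem is also used to identify a curve with a special Weierstrass point in [BMN]. The quadric, and tangent lines lying on it, appear in [KT2, §3]. Lemma 3 is a semigroup version of Castelnuovo's counting argument [Ha, IV.6.4]; for earlier work on the semigroups involved, see [CKT, Lemma 3.4].

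### Standard facts used

Besides the basic theory of curves and quadric surfaces, we use two general results.

**(W)** (Weil; see [Mu, §§19, 21], [Tat].) The Frobenius endomorphism of the Jacobian of $X$ acts semisimply on the rational Tate module, on which endomorphisms act faithfully. Its $2g$ eigenvalues $\alpha_i$ satisfy $|\alpha_i|=q$ and $\#X(k)=q^2+1-\sum\alpha_i$.

**(S)** (Seesaw principle, [Mu, §5].) Over $\bar k$, a line bundle on $X\times X$ is trivial if it is trivial on every $\{P\}\times X$ and on one $X\times\{Q\}$.

Points are taken over $\bar k$, and $\Phi:X\to X$ is the $q^2$-Frobenius morphism. By (W), maximality forces every $\alpha_i$ to equal $-q$, so Frobenius acts on the Jacobian as $-q$. Applying this to the class of $P-P_0$ gives the well-known equivalence ([RS], [FGT])
$$qP+\Phi P\ \sim\ D:=(q+1)P_0\qquad\text{for all }P\in X. \tag{1}$$
In particular, $|D|$ does not depend on $P_0\in X(k)$, and $q+1$ is a non-gap at $P_0$.

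## 2. A Hermitian function on $X\times X$

Let $f_0=1,f_1,\dots,f_{n+1}$ be any $k$-basis of $L(D)$ with increasing pole orders $0=\rho_0<\rho_1<\dots<\rho_{n+1}=q+1$.

**Lemma 1.** *We have $\rho_n=q$. Moreover, there is a function*
$$F(P,Q)=\sum_{i,j=0}^{n+1}h_{ij}\,f_i(P)^q f_j(Q),\qquad h_{ij}\in k,$$
*with the following properties.*

(a) *For $P,Q\ne P_0$,*
$$\operatorname{div}F(P,\cdot)=qP+\Phi P-D,\qquad \operatorname{div}F(\cdot,Q)=qQ+q^2\,\Phi^{-1}(Q)-qD .$$

(b) *$h_{0,n+1}\neq0$, and $h_{i,n+1}=0$ for $i>0$.*

(c) *$h_{ji}=h_{ij}^q$ for all $i,j$, and $h_{nn}=-1$.*

*Proof.* Let $\Delta\subset X\times X$ be the diagonal, and let $\Gamma=\{(P,\Phi P)\}$ be the graph of $\Phi$. The divisor $q\Delta+\Gamma$ cuts out $qP+\Phi P\sim D$ on $\{P\}\times X$. On $X\times\{Q\}$ it cuts out $qQ+q^2\Phi^{-1}(Q)$, which equals $qD$ when $Q=P_0$. By (S), there is a function $F$ with
$$\operatorname{div}F=q\Delta+\Gamma-q(D\times X)-X\times D .$$
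This divisor is defined over $k$, so we may take $F$ defined over $k$. It satisfies (a). By the Künneth formula,
$$F(P,Q)=\sum_j z_j(P)f_j(Q)\qquad\text{with } z_j\in L(qD).$$

Let $\tau(P,Q)=(Q,\Phi P)$, so that $\tau^2=\Phi\times\Phi$. Then
$$\tau^*\Delta=\Gamma,\quad \tau^*\Gamma=q^2\Delta,\quad \tau^*(D\times X)=X\times D,\quad \tau^*(X\times D)=q^2(D\times X).$$
Hence $\tau^*\operatorname{div}F=q\operatorname{div}F$, and so $F\circ\tau=cF^q$ for some $c\in k^*$. Explicitly,
$$\sum_j f_j(P)^{q^2}z_j(Q)=c\sum_j z_j(P)^q f_j(Q)^q. \tag{2}$$
The $f_j^{q^2}$ are linearly independent over $k$. So (2) shows that each $z_j$ lies in the span of the $f_i^q$, say $z_j=\sum_i h_{ij}f_i^q$. Substituting this into (2) gives
$$h_{ji}=c\,h_{ij}^q. \tag{3}$$

For $P\ne P_0$, the function $F(P,\cdot)$ has pole order exactly $q+1$, so $z_{n+1}(P)\neq0$. Thus $z_{n+1}$ has no zeros or poles outside $P_0$, and is a nonzero constant. This is (b).

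Since $F$ vanishes on $\Delta$, (b) and (3) give
$$h_{n+1,0}\,f_{n+1}^q+h_{0,n+1}\,f_{n+1}+\sum_{i,j\le n}h_{ij}f_i^qf_j=0,\qquad h_{n+1,0}\ne0 .$$
The first term has pole order $q^2+q$. It can be cancelled only by a term of the sum with $\rho_i=\rho_j=q$. Hence $\rho_n=q$ and $h_{nn}\ne0$. Scale $F$ so that $h_{nn}=-1$. For this $F$, relation (3) with $i=j=n$ gives $c=1$, which proves (c). ∎

## 3. Proof of Theorem A

We have $m\ge2$, because $n+2=\ell(D)\le q+2$. Choose $y,x\in k(X)$ with pole divisors $mP_0$ and $qP_0$ respectively; $x$ exists by Lemma 1. As $m$ and $q$ are coprime, $k(X)=k(x,y)$. Apply Lemma 1 to the basis
$$1,\ y,\ \dots,\ y^{n-1},\ x,\ y^n$$
of $L(D)$.

**Step 1: complete the square.** Replace $x$ by $x-\sum_{j<n}h_{nj}y^j$. By (b) and (c), the function $F$ takes the form
$$F(P,Q)=H\big(y(Q),\,y(P)^q\big)-x(P)^q\,x(Q),$$
where $H\in k[Y,Z]$ equals $\gamma Y^n$ plus terms of lower degree in $Y$, and $\gamma=h_{0,n+1}\in k^*$.

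Setting $P=Q$ gives $x^{q+1}=H(y,y^q)\in k(y)$. Since $k$ contains the $(q+1)$-th roots of unity, $k(X)/k(y)$ is a Kummer extension. It has degree $m$, so its automorphisms are $x\mapsto\zeta x$ with $\zeta^m=1$. Thus $x^m\in k(y)$. Comparing poles, we get
$$x^m=f(y),\qquad f\in k[Y],\quad \deg f=q .$$

**Step 2: take the norm.** Let $b\in\bar k$, and choose $P$ with $y(P)=b$. The norm of $F(P,\cdot)$ from $\bar k(X)$ to $\bar k(y)$ is $H(y,b^q)^m-f(b)^qf(y)$, a polynomial in $y$ with leading coefficient $\gamma^m$. By (a), its zero divisor is the image of $qP+\Phi P$ under $y$. Therefore
$$H(Y,b^q)^m-f(b)^qf(Y)=\gamma^m\,(Y-b)^q\,(Y-b^{q^2}). \tag{4}$$
Let $\bar f$ be obtained by raising the coefficients of $f$ to the $q$-th power. Since $Z=b^q$ is arbitrary, (4) gives the polynomial identity
$$H(Y,Z)^m=f(Y)\bar f(Z)+\gamma^m\big(Y^{q+1}+Z^{q+1}-Y^qZ^q-YZ\big). \tag{5}$$

**Step 3: read off $f$.** Suppose that $f$ contains a monomial $Y^s$ with $1<s<q$, and take the largest such $s$. Order monomials first by total degree and then by degree in $Y$. The leading monomial on the right of (5) is $Y^qZ^q$ or, if that term cancels, $Y^qZ^s$. Neither is an $m$-th power, since $m\nmid q$. This contradicts (5). Hence
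$$f=aY^q+a_1Y+a_0 .$$

Here $a_1\ne0$. Otherwise $x^m$, and hence $x=(x^m)^n/x^q$, would be a $q$-th power in $k(X)$. Then $1$ would be a non-gap at $P_0$, but it is not among the pole orders of our basis. So $f$ has $q$ distinct roots.

These roots lie in $k$. Indeed, if $f(b)=0$, then (4) shows that $(Y-b)^q(Y-b^{q^2})$ is an $m$-th power, which forces $b^{q^2}=b$.

**Step 4: normalize.** The polynomial $Y^q+Y$ also has $q$ distinct roots in $k$. An affine change of $y$ over $k$ preserves the shape of $f$, so we may assume that $f$ and $Y^q+Y$ have two roots in common. Then $f-a(Y^q+Y)$ has degree at most $1$ and two roots, so it is zero. Thus
$$x^m=a(y^q+y).$$
The function $x$ has one pole and at most $q$ zeros, while $\#X(k)>q+1$. So we can evaluate this equation at a rational point where $x\ne0,\infty$. There $y^q+y$ takes a value in $\mathbb F_q^*=(k^*)^{q+1}\subseteq (k^*)^m$. Hence $a\in(k^*)^m$, and rescaling $x$ gives $x^m=y^q+y$. ∎

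## 4. Proof of Theorem B

**Lemma 2.** *The linear series $|D|$ embeds $X$ in $\mathbb P^{n+1}$ as a curve of degree $q+1$.*

*Proof.* The series has no base points, since $q+1$ is a non-gap at $P_0$.

It separates points. The member $D$ separates $P_0$ from every other point. For $Q\neq P_0$, the values $f_j(Q)$ determine $F(\cdot,Q)$. By Lemma 1(a), they therefore determine the divisor $qQ+q^2\Phi^{-1}(Q)$, and hence $Q$.

It separates tangent vectors, because each point $Q$ has multiplicity exactly $1$ in some member. If $Q\notin X(k)$, take $q\,\Phi^{-1}(Q)+Q$. If $Q\in X(k)$, we may assume $Q=P_0$ and take $D+\operatorname{div}f_n$, as $\rho_n=q$. ∎

**Lemma 3.** *If $n\ge2$, then $g\le (q-1)^2/4$. If equality holds, then $q$ is odd, $n=2$, and $\ell(2D)\le9$.*

*Proof.* Put $d=q+1$. The non-gaps at $P_0$ include $q$, $d$, and some $r$ with $0<r<q$. For $i\ge1$, let $B_i\subseteq\mathbb Z/d\mathbb Z$ be the set of residues of the non-gaps in $[0,id)$. Since $d$ is a non-gap, $|B_i|$ is the number of non-gaps in $[(i-1)d,\,id)$. Also
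$$B_{i+1}\supseteq B_i\cup(B_i-1)\cup(B_i+r).$$

We claim that $|B_{i+1}|\ge\min(d,|B_i|+2)$. Suppose not. Then $B_{i+1}$ is a proper subset of $\mathbb Z/d\mathbb Z$ with at most $|B_i|+1$ elements. Passing from $B_i$ to $B_i\cup(B_i-1)$ adds one element for each maximal run of consecutive residues in $B_i$. So $B_i$ is a single run, and $B_{i+1}=B_i\cup(B_i-1)$ is a run with one more element. The only translations that carry $B_i$ into this run are by $0$ and $-1$. But $r\not\equiv0,-1 \pmod d$. This contradiction proves the claim.

As $|B_1|=n+1\ge3$, we get $|B_i|\ge\min(d,2i+1)$. Therefore
$$g=\sum_{i\ge1}\big(d-|B_i|\big)\le\sum_{i\ge1}\max(0,\,q-2i)=\Big\lfloor\frac{(q-1)^2}{4}\Big\rfloor .$$
If $g=(q-1)^2/4$, then $q$ is odd and $|B_i|=\min(d,2i+1)$ for all $i$. Hence $n=2$ and $\ell(2D)=|B_1|+|B_2|+1\le9$. ∎

*Proof of Theorem B.* Lemma 1 shows that $n\ge1$. If $n=1$, apply Theorem A with $m=q+1$.

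Otherwise Lemma 3 shows that $q$ is odd, $n=2$, $\ell(2D)\le 9$, and
$$g=(m-1)^2,\qquad\text{where } m=(q+1)/2 .$$
By Theorem A, it suffices to find a rational point at which $m$ is a non-gap. If $m=2$, then $g=1$ and any rational point will do. So assume $m\geq3$, and work over $\bar k$.

By Lemma 2, $X$ is a smooth non-planar curve of degree $2m$ in $\mathbb P^3$. Quadratic forms in four variables form a space of dimension $10>\ell(2D)$, so $X$ lies on a quadric $S$. This quadric is irreducible because $X$ is not planar. There are two cases (compare [Ha, IV.6.4.1]).

* *$S\cong\mathbb P^1\times\mathbb P^1$ is smooth.* The bidegree $(u,v)$ of $X$ satisfies $u+v=2m$ and $(u-1)(v-1)=(m-1)^2$. So $u=v=m$.
* *$S$ is a cone.* Projection from the vertex maps $X$ onto a smooth conic, with some degree $e$. Then $2e=2m-1$ if the vertex lies on $X$, and $2e=2m$ otherwise. So the vertex is not on $X$, and $e=m$.

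In both cases $X$ lies in the smooth locus of $S$. Moreover, every line $\Lambda\subset S$ cuts out on $X$ a divisor $E_\Lambda$ that is a fibre of a degree $m$ morphism $X\to\mathbb P^1$, and all fibres of that morphism are cut out by lines of $S$.

Since $g>0$, such a morphism is ramified somewhere. So some line $\Lambda\subset S$ is the tangent line to $X$ at a point $P$. By (1), there is a plane that cuts out $qP+\Phi P$ on $X$. This plane contains the tangent line $\Lambda$, so it meets $S$ in $\Lambda+\Lambda'$ for some line $\Lambda'$. Thus
$$qP+\Phi P=E_\Lambda+E_{\Lambda'} .$$
Since $\deg E_{\Lambda'}=m$, we get $E_{\Lambda'}\ge(m-1)P\ge2P$. So $\Lambda'$ is also the tangent line at $P$. Therefore $\Lambda'=\Lambda$, and
$$qP+\Phi P=2E_\Lambda .$$
All multiplicities on the right are even, which forces $\Phi P=P$ and $E_\Lambda=mP$. So $P$ is rational. Since $mP$ is a fibre of a morphism to $\mathbb P^1$, $m$ is a non-gap at $P$. Non-gaps at a rational point are the same over $k$ and over $\bar k$, so Theorem A gives $X\cong C_m$ over $k$. ∎

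## References

[BMN] P. Beelen, M. Montanucci, J. Niemann, *Uniqueness of the maximal function field with the third largest genus in characteristic 3*, arXiv:2610.35241.

[CKT] A. Cossidente, G. Korchmáros, F. Torres, *On curves covered by the Hermitian curve*, J. Algebra 216 (1999), 56–76.

[FGT] R. Fuhrmann, A. Garcia, F. Torres, *On maximal curves*, J. Number Theory 67 (1997), 29–51.

[FT1] R. Fuhrmann, F. Torres, *The genus of curves over finite fields with many rational points*, Manuscripta Math. 89 (1996), 103–106.

[FT2] R. Fuhrmann, F. Torres, *On Weierstrass points and optimal curves*, arXiv:alg-geom/9709013.

[Ha] R. Hartshorne, *Algebraic Geometry*, Springer, 1977.

[HKT] J. W. P. Hirschfeld, G. Korchmáros, F. Torres, *Algebraic Curves over a Finite Field*, Princeton University Press, 2008.

[Ih] Y. Ihara, *Some remarks on the number of rational points of algebraic curves over finite fields*, J. Fac. Sci. Univ. Tokyo 28 (1981), 721–724.

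[KT1] G. Korchmáros, F. Torres, *Embedding of a maximal curve in a Hermitian variety*, Compositio Math. 128 (2001), 95–113.

[KT2] G. Korchmáros, F. Torres, *On the genus of a maximal curve*, Math. Ann. 323 (2002), 589–608.

[Mu] D. Mumford, *Abelian Varieties*, Oxford University Press, 1970.

[RS] H.-G. Rück, H. Stichtenoth, *A characterization of Hermitian function fields over finite fields*, J. Reine Angew. Math. 457 (1994), 185–188.

[Taf] S. Tafazolian, *A proof of the Korchmáros–Torres conjecture on the genus of maximal curves*, arXiv:2612.02651.

[Tat] J. Tate, *Endomorphisms of abelian varieties over finite fields*, Invent. Math. 2 (1966), 134–144.
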